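\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]

\def\sm{\smallskip}
\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\bs{\backslash}
\def\minus{\smallsetminus}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\GL{\mathrm{GL}}
\def\U{\mathrm U}
\def\OO{\mathrm O}
\def\Sp{\mathrm{Sp}}
\def\frf{\mathfrak f}
\def\frg{\mathfrak g}
\def\frh{\mathfrak h}
\def\qed{\hfill$\square$}

\begin{document}

\begin{center}
\Large\bf
Multiplication of double cosets and sphericity:\\
a proof by transpositions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We give a short proof of Neretin's multiplicativity and sphericity
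theorems for an infinite-dimensional classical group $G$ and a heavy subgroup
$L$. Double cosets are multiplied by taking the ordinary product of suitably
placed representatives. One remark on transpositions shows both that this
operation is well defined and that unitary representations respect it.
The proof needs no computations with block matrices and no representation
theory of heavy groups.}

\section{Introduction}

\punct{Spherical pairs.}
A {\it unitary representation} is a homomorphism to the unitary group of a
complex Hilbert space; we do not assume continuity. A pair of groups
$G\supset L$ is {\it spherical} if in each irreducible unitary representation
of $G$ the $L$-fixed vectors form a space of dimension at most $1$.

\punct{Classical groups and heavy groups.}
The groups $\GL(\infty,\R)$, $\Sp(2\infty,\R)$, $\U(q,\infty)$,
$\U(\infty,\infty)$, \dots\ are the unions of their finite-dimensional
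namesakes. So each of their elements differs from the unit matrix in finitely
many places. A {\it classical group} $G$ is a finite product of such groups.
A {\it heavy group} is a product $L=L_1\times\dots\times L_p$ with factors
$\OO(\infty)$, $\U(\infty)$ or $\Sp(\infty)$.

Neretin \cite{Ner} introduced {\it $(G,L)$-pairs}, in which $L$ is embedded in
$G$ by block-diagonal matrices, and {\it pure} pairs, in which these matrices
have no unit block (see \ref{ss:pairs}). For instance, the diagonal
$\OO(\infty)$ in a product of several copies of $\GL(\infty,\R)$ gives a pure
pair.

We label the basis vectors $e_i$ on which $L_1$, \dots, $L_p$ act by points of
$$
I=\N_1\sqcup\dots\sqcup\N_p,
$$
where $\N_j$ are copies of $\N$. For $A\subset I$, let $L^A\subset L$ be the
subgroup fixing all $e_i$ with $i\in A$. Given a unitary representation $\rho$
in a space $H$, we write $H^A$ for the space of $L^A$-fixed vectors and $P^A$
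for the orthogonal projector onto it.

{\it A multi-index $\alpha\in\mathbb Z_+^p$ is identified with the subset of
$I$ formed by the first $\alpha_j$ points of each $\N_j$.} This defines
$L^\alpha$, $H^\alpha$, $P^\alpha$. A multi-index is {\it large} if all its
components are large.

\punct{Product of double cosets and train.}\label{ss:main}
To a double coset $\frg=L^\beta gL^\alpha$ we attach
$$
\frg^*=L^\alpha g^{-1}L^\beta,\qquad
\ov\rho(\frg)=P^\beta\rho(g):\,H^\alpha\to H^\beta .
$$
Neither depends on the choice of $g$, and
$\ov\rho(\frg^*)=\ov\rho(\frg)^*$. For multi-indices $\beta$, $m$, let
$\Theta^\beta_m\in L^\beta$ be the permutation matrix that acts on $\N_j$ as
the product of the transpositions $(i,\,i+m_j)$, where
$\beta_j<i\le\beta_j+m_j$. The main results of \cite{Ner} are as follows.

\sm

{\bf Multiplicativity theorem.} {\it Consider any $(G,L)$-pair. Let
$\frg\in L^\gamma\bs G/L^\beta$, $\frh\in L^\beta\bs G/L^\alpha$, and take
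$g\in\frg$, $h\in\frh$.

{\rm a)} For all large $m$ the elements $g\Theta^\beta_mh$ lie in one double
coset $\frg\circ\frh\in L^\gamma\bs G/L^\alpha$, which depends only on $\frg$
and $\frh$.

{\rm b)} The operation $\circ$ is associative, the cosets
$L^\beta\cdot1\cdot L^\beta$ are units, and
$(\frg\circ\frh)^*=\frh^*\circ\frg^*$.

{\rm c)} Every unitary representation $\rho$ of $G$ satisfies
$\ov\rho(\frg)\,\ov\rho(\frh)=\ov\rho(\frg\circ\frh)$.}

\sm

Thus multi-indices and double cosets form a category with involution, the
{\it train} of the pair.

\sm

{\bf Sphericity theorem.} {\it For a pure pair, the semigroup $L\bs G/L$ is
commutative and the pair $(G,L)$ is spherical.}

\punct{Approximation, mantle, spherical characters.}\label{ss:further}
Four more statements accompany these theorems in \cite{Ner}. They concern
{\it admissible} representations, that is, those for which
$\bigcup_\alpha H^\alpha$ is dense in $H$.

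Fix a partition $I=\Xi\sqcup\Omega$ that splits each $\N_j$ into two infinite
parts. The subgroup $G_0(A)\subset G$ involves only the coordinates labelled by
$A$, and $G(A)$ also involves the coordinates of the unit blocks (precise
definitions are in \ref{ss:supports}). Put $G_{\min}=G_0(I)$ and
$G^\alpha=G_0(I\minus\alpha)$. For a pure pair, $G_{\min}=G$.

\sm

{\bf Approximation property.} {\it Each unit-preserving $*$-representation of
the train by contractions is equivalent to $\ov\rho$ for an admissible $\rho$,
which is unique up to equivalence.}

\sm

{\bf Mantle.} {\it There is an isomorphism $\iota:G\to G(\Xi)$ such that each
admissible $\rho$ is equivalent to the representation $\rho\circ\iota$ in
$H^\Xi$. The group $G(\Xi)$ embeds in the semigroup
$\Gamma=L^\Xi\bs G/L^\Xi$, and its representation in $H^\Xi$ extends to
$\Gamma$ by the formula $g\mapsto P^\Xi\rho(g)$.}

\sm

{\bf Spherical characters.} {\it The center of $\Gamma$ contains a canonical
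copy of $L\bs G_{\min}/L$. In an irreducible admissible representation it acts
by a scalar character $\Phi$.}

\sm

{\bf Self-similarity.} {\it If $\rho$ is irreducible and admissible, then each
unit vector $\xi\in H^\alpha$ generates an irreducible spherical representation
of $(G^\alpha,L^\alpha)\simeq(G_{\min},L)$, and
$\la\rho(z)\xi,\xi\ra=\Phi(z)$ for $z\in G^\alpha$. These representations are
equivalent for all $\xi$ and $\alpha$.}

\punct{Earlier proofs.}\label{ss:earlier}
Multiplicativity goes back to Ismagilov \cite{Ism}. Olshanski \cite{OlshGB}
established it for infinite-dimensional symmetric pairs, and Nessonov
\cite{Ness} studied spherical representations of a non-symmetric pair.
The shortest proof of the general theorems known to us is that of \cite{Ner},
which follows a scheme from \cite{Book}. It has three ingredients.

\sm

--- Parts a) and b) are checked by multiplying block matrices. In \cite{Ner}
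this is carried out for examples. (For a formal verification in the related
case of braid groups, see \cite{GP}.)

--- Part c) is deduced from the weak convergence
$\rho(\Theta^\beta_m)\to P^\beta$. For this convergence the reader is sent
either to the classification of representations of heavy groups
\cite{Olsh-fin}, or to the argument for the symmetric group in
\cite[Theorem VIII.1.4]{Book}.

--- Sphericity is deduced from the correspondence between representations of
the pair and of its train, and from a lemma on ordered categories
\cite[III.4.3]{Book}.

\sm

The weak-limit scheme is also used in later papers, for example
\cite{Ner-symm}, \cite{Ner-Ur}. Another approach \cite{Ner-conc} obtains the
product as a limit of convolutions, by estimates for random matrices.

\punct{Purposes of the paper.}
The theorems above are known; our aim is a simpler proof. We observe that a
permutation of the type of $\Theta^\beta_m$ lies in $L^AL^B$ for suitable $A$,
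$B$, because each of its transpositions lies in $L^A$ or in $L^B$. This has two
consequences. For suitably placed representatives, $\frg\circ\frh$ is just the
coset of $gh$. In a representation, $P^AP^B=P^{A\cap B}$. Associativity is then
inherited from $G$, and multiplicativity takes one line.

Apart from elementary Hilbert space geometry, we use only Schur's lemma and von
Neumann's bicommutant theorem. Section 2 contains definitions. The two main
theorems are proved in \ref{ss:lemmas}--\ref{ss:spher}, and the statements of
\ref{ss:further} in the rest of Section 3. Section 4 lists the sources of the
ideas and adds some remarks.

\section{Definitions}

\punct{$(G,L)$-pairs.}\label{ss:pairs}
In a $(G,L)$-pair \cite[2.1--2.2]{Ner}, an element $(u_1,\dots,u_p)\in L$ is
represented in each factor of $G$ by a block-diagonal matrix. It may have a unit
block of finite or infinite size; for $\U(q,\infty)$, $\OO(q,\infty)$,
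$\Sp(q,\infty)$ this block includes the first $q$ coordinates. There are
finitely many other blocks. Each is obtained from some $u_j$ by operations of
the following kinds: extension of scalars, restriction of scalars, complex
conjugation.

The pair is {\it pure} if $L$ has trivial centralizer in $G$. A pure pair has no
unit blocks, since a change of sign inside such a block commutes with $L$.

Let $V$ be the direct sum of the spaces of finitely supported columns on which
the factors of $G$ act, regarded as a real vector space. Over $\R$, each
non-unit block is a finite multiple of the tautological representation of some
$L_j$. Collecting the $i$-th coordinate lines of all these copies, we get
$$
V=V_0\oplus\bigoplus_{i\in I}V_i ,
$$
where $V_0$ comes from the unit blocks. For a pure pair, $V_0=0$. We put
$V_A=\bigoplus_{i\in A}V_i$.

\punct{Supports.}\label{ss:supports}
Let $G(A)$ consist of the elements of $G$ that preserve $V_0\oplus V_A$ and fix
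$V_{I\minus A}$ pointwise. Let $G_0(A)$ consist of those that preserve $V_A$ and
fix $V_0\oplus V_{I\minus A}$ pointwise. Put $L(A)=L^{I\minus A}$. The groups
$$
L(A)\subset G_0(A)\subset G(A)
$$
increase with $A$, and each element of $G$ lies in $G(n)$ for all large
multi-indices $n$. Operators acting on complementary summands commute, so
\begin{equation}
\text{$G(A)$ commutes with $G_0(I\minus A)$, and in particular with $L^A$.}
\label{eq:commute}
\end{equation}

By a {\it permutation} we mean a finitely supported permutation $s$ of $I$ that
preserves each $\N_j$. It is an element of $L$. Conjugation by $s$ replaces $A$
with $sA$ in all the groups above, and $\rho(s)H^A=H^{sA}$. A {\it swap} of
disjoint finite sets $F$, $F'$ is a permutation of the form
$\prod_{i\in F}(i,i')$, where $i\mapsto i'$ is a bijection $F\to F'$. Thus
$\Theta^\beta_m$ swaps $(\beta+m)\minus\beta$ and $(\beta+2m)\minus(\beta+m)$.

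\punct{Separated representatives.}\label{ss:separated}
Let $\frg\in L^\gamma\bs G/L^\beta$, $\frh\in L^\beta\bs G/L^\alpha$. We call
representatives $g\in\frg$, $h\in\frh$ {\it separated} if there are finite sets
$A$, $B\subset I$ with
\begin{equation}
gL^Ag^{-1}\subset L^\gamma,\qquad h^{-1}L^Bh\subset L^\alpha,
\qquad A\cap B=\beta .
\label{eq:sep}
\end{equation}
The two inclusions are easy to test by (\ref{eq:commute}). For any permutation
$s$:

\sm

--- if $g\in G(X)$ and $\gamma\subset X$, then $gs$ satisfies the first
inclusion with $A=s^{-1}X$;

--- if $h\in G(X)$ and $\alpha\subset X$, then $sh$ satisfies the second
inclusion with $B=sX$.

\section{Proofs}

\punct{Two lemmas.}\label{ss:lemmas}

\begin{lemma}\label{l:swap}
Let $\theta$ swap $F$ and $F'$, where $F$ is disjoint from $A\cap B$ and $F'$ is
disjoint from $A\cup B$. Then $\theta\in L^AL^B$.
\end{lemma}

{\sc Proof.} The transpositions $(i,i')$ commute. Those with $i\notin A$ lie in
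$L^A$. The others have $i\notin B$ and lie in $L^B$. \qed

\begin{lemma}\label{l:proj}
Suppose that $A\cup B$ omits infinitely many points of each $\N_j$. Then
$P^AP^B=P^{A\cap B}$ in every unitary representation $\rho$ of $L$.
\end{lemma}

{\sc Proof.} Put $C=A\cap B$, and take $\xi\in H^B$, $\eta\in H^A$. For a finite
$F\subset I\minus C$, let $Q_F$ be the projector onto the $L(F)$-fixed vectors.
Let $\theta$ swap $F$ with a set $F'$ disjoint from $A\cup B\cup F$. Then
$$
\la\xi,\eta\ra=\la\rho(\theta)\xi,\eta\ra=\la\rho(\theta)\xi,Q_F\eta\ra,
\qquad
\la\xi,P^C\eta\ra=\la\rho(\theta)\xi,P^C\eta\ra .
$$
The first equality follows from Lemma \ref{l:swap}. The second holds because
$L(F')$ fixes $\xi$, so that $L(F)$ fixes $\rho(\theta)\xi$. The third holds
because $\theta\in L^C$. Hence
$$
|\la\xi,\eta-P^C\eta\ra|\le\|\xi\|\cdot\|Q_F\eta-P^C\eta\| .
$$
Let $F$ increase to $I\minus C$. The groups $L(F)$ exhaust $L^C$, so the
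projectors $Q_F$ decrease to $P^C$, and the right-hand side tends to $0$.
Therefore $P^B(1-P^C)P^A=0$. Since $H^C\subset H^A\cap H^B$, this says that
$P^BP^A=P^C$; now take adjoints. \qed

\punct{The product.}\label{ss:product}
We prove part a) together with the rule
\begin{equation}
\frg\circ\frh=L^\gamma g_1h_1L^\alpha
\qquad\text{for any separated $g_1\in\frg$, $h_1\in\frh$.}
\label{eq:rule}
\end{equation}
Write $x\sim y$ if $L^\gamma xL^\alpha=L^\gamma yL^\alpha$, and put
$\Theta_m=\Theta^\beta_m$. Let $g$, $h$ be arbitrary representatives and $g_1$,
$h_1$ separated ones. Then $g_1\in L^\gamma gu$ and $h_1\in vhL^\alpha$ for some
$u$, $v\in L^\beta$. For large $m$,
\begin{equation}
g_1h_1\,\sim\, g_1\Theta_mh_1\,\sim\, gu\Theta_mvh\,\sim\, g\Theta_mh .
\label{eq:chain}
\end{equation}
Indeed, $\Theta_m\in L^AL^B$ by Lemma \ref{l:swap}, so the first step follows
from (\ref{eq:sep}). The second step is the choice of $u$, $v$. For the third,
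note that $u'=\Theta_mu\Theta_m$ and $v'=\Theta_mv\Theta_m$ lie in
$L^{\beta+m}\subset L^\alpha\cap L^\gamma$. They commute with
$g,h,v\in G(\beta+m)$, and so $gu\Theta_mvh=v'(g\Theta_mh)u'$.

By (\ref{eq:chain}), all separated pairs give the same double coset. Choose
$n\supset\alpha\cup\beta\cup\gamma$ with $g$, $h\in G(n)$. For every
$m\supset n$ the pair $g$, $\Theta_mh$ is separated, with $A=n$ and
$B=\Theta_mn$. So this double coset contains $g\Theta_mh$ for all such $m$.
\qed

\punct{Associativity.}
Let also $\frf\in L^\delta\bs G/L^\gamma$. Take representatives $f$, $g$,
$h\in G(X)$, where $X$ is finite and contains $\alpha$, $\beta$, $\gamma$,
$\delta$. Let $s$ swap $X\minus\gamma$ with a set $Y$, and let $t$ swap
$X\minus\beta$ with a set $Z$, where $X$, $Y$, $Z$ are pairwise disjoint. Then
$fs\in\frf$, $th\in\frh$, $fsg\in G(X\cup Y)$, $gth\in G(X\cup Z)$. By the test
of \ref{ss:separated}, the following pairs are separated:
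$$
\begin{array}{c|cccc}
\text{pair}&(fs,\,g)&(fsg,\,th)&(g,\,th)&(fs,\,gth)\\ \hline
A&\gamma\cup Y&X\cup Y&X&\gamma\cup Y\\
B&X&\beta\cup Z&\beta\cup Z&X\cup Z
\end{array}
$$
By (\ref{eq:rule}), the element $fsgth$ represents both
$(\frf\circ\frg)\circ\frh$ and $\frf\circ(\frg\circ\frh)$.

The claim on units follows from $\Theta_m\in L^\beta$, and the claim on the
involution from $\Theta_m^{-1}=\Theta_m$. This proves b). \qed

\punct{Multiplicativity.}
Take separated $g$, $h$. By (\ref{eq:sep}), we have
$\rho(g)^{-1}H^\gamma\subset H^A$ and $\rho(h)H^\alpha\subset H^B$. So Lemma
\ref{l:proj} gives
$$
P^\gamma\rho(gh)P^\alpha=P^\gamma\rho(g)\,P^AP^B\,\rho(h)P^\alpha
=P^\gamma\rho(g)\,P^\beta\,\rho(h)P^\alpha .
$$
By (\ref{eq:rule}), this is c). \qed

\punct{Sphericity.}\label{ss:spher}
Let $g\in G(A)$, $z\in G_0(B)$, with $A$, $B$ finite. Conjugating $z$ by a
permutation, we make $A$ and $B$ disjoint without changing $LzL$. Then $gz=zg$,
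and the two elements are separated in either order. Thus, for any pair,
\begin{equation}
\text{$L\bs G_{\min}/L$ lies in the center of $L\bs G/L$.}
\label{eq:center}
\end{equation}
For a pure pair $G_{\min}=G$, so $L\bs G/L$ is commutative. By c), the operators
$P\rho(g)P$ commute, where $P=P^\varnothing$. If $\rho$ is irreducible, the
linear span of $\rho(G)$ is weakly dense in the algebra of all bounded operators
in $H$, by Schur's lemma and the bicommutant theorem. Hence all bounded
operators in $PH$ commute, and $\dim PH\le1$. \qed

\sm

Both main theorems are now proved. We turn to the statements of
\ref{ss:further}.

\punct{Approximation property.}
Write $[g]_{\beta\alpha}=L^\beta gL^\alpha$. If $g\in G(\beta)$ and
$\gamma\subset\beta$, or if $h\in G(\beta)$ and $\alpha\subset\beta$, then
$\Theta_m$ can be moved out of $g\Theta_mh$. In these cases
\begin{equation}
[g]_{\gamma\beta}\circ[h]_{\beta\alpha}=[gh]_{\gamma\alpha}.
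\label{eq:absorb}
\end{equation}

Let $R$ be the given representation of the train, in spaces $R_\alpha$. By
(\ref{eq:absorb}), the operators $R([1]_{\beta\alpha})$, $\alpha\subset\beta$,
are compatible isometries. Regard them as inclusions. Let $H$ be the completion
of $\bigcup R_\alpha$, and $E^\alpha$ the projector onto $R_\alpha$. Again by
(\ref{eq:absorb}), $g\mapsto R([g]_{nn})$ is a unitary representation of $G(n)$
in $R_n$, and these representations agree with the inclusions. They define a
unitary representation $\rho$ of $G$ in $H$. Taking $n$ large, we get
\begin{equation}
E^\beta\rho(g)\big|_{R_\alpha}
=R\bigl([1]_{\beta n}\circ[g]_{nn}\circ[1]_{n\alpha}\bigr)
=R([g]_{\beta\alpha}).
\label{eq:recover}
\end{equation}

It remains to check that $E^\alpha=P^\alpha$. Formula (\ref{eq:recover}) with
$\beta=\alpha$, $g\in L^\alpha$ gives $R_\alpha\subset H^\alpha$; in particular,
$\rho$ is admissible. For $n\supset\alpha$ put
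$\psi=[1]_{n\alpha}\circ[1]_{\alpha n}$. Then $R(\psi)=E^\alpha|_{R_n}$, and
$\ov\rho(\psi)=P^\alpha|_{H^n}$ by c). So (\ref{eq:recover}) applied to $\psi$
gives $E^\alpha=E^nP^\alpha E^n$, which tends strongly to $P^\alpha$ as $n$
grows.

Uniqueness holds because $\rho(g)|_{H^n}=\ov\rho([g]_{nn})$ for $g\in G(n)$.
\qed

\punct{Mantle.}\label{ss:mantle}
Fix a bijection $\tau:I\to\Xi$ sending each $\N_j$ into itself. Let $s_n$ be a
permutation that agrees with $\tau$ on $n$. For $n'\supset n$ we have
$s_n^{-1}s_{n'}\in L^n$. Therefore the expressions
$$
\iota(g)=s_ngs_n^{-1}\quad(g\in G(n)),\qquad
J\xi=\rho(s_n)\xi\quad(\xi\in H^n)
$$
do not depend on $n$. They define an isomorphism $\iota:G\to G(\Xi)$ and an
isometry $J$ of $H$ onto the closure of $\bigcup H^{\tau n}$, with
$J\rho(g)=\rho(\iota(g))J$. This closure is all of $H^\Xi$, since
$P^\Xi H^n=H^{\Xi\cap n}$ by Lemma \ref{l:proj} and $\bigcup H^n$ is dense.

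The pair $(G,L^\Xi)$ is again of the type \ref{ss:pairs}, with $\Omega$ in place
of $I$ and $V_0\oplus V_\Xi$ in place of $V_0$. The multiplicativity theorem for
it, with zero multi-indices, makes $\Gamma$ a semigroup acting in $H^\Xi$. By
(\ref{eq:absorb}), the map $G(\Xi)\to\Gamma$ is a homomorphism. It is injective
because $G(\Xi)$ and $L^\Xi$ commute and intersect trivially. \qed

\punct{Spherical characters and self-similarity.}
By (\ref{eq:center}) for the pair $(G,L^\Xi)$, the semigroup
$L^\Xi\bs G_0(\Omega)/L^\Xi$ is central in $\Gamma$. As in \ref{ss:mantle}, a
bijection $I\to\Omega$ identifies it with $L\bs G_{\min}/L$. Explicitly, an
element $z\in G_0(A)$, $A$ finite, goes to the coset of $szs^{-1}$, where $s$ is
a permutation with $sA\subset\Omega$. Any other such permutation lies in
$L^\Xi sL^A$ and gives the same coset, so the identification is canonical.

Let $\rho$ be irreducible and admissible. Then $G(\Xi)$ acts irreducibly in
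$H^\Xi$. By Schur's lemma, the central coset attached to $z$ acts by a scalar
$\Phi(z)$.

For $z\in G^\alpha$ we can choose $s$ so that also $s\alpha\subset\Xi$. Then
$\rho(s)H^\alpha\subset H^\Xi$, whence
$$
P^\alpha\rho(z)P^\alpha=\Phi(z)P^\alpha .
$$
So in the $G^\alpha$-cyclic span of a unit vector $\xi\in H^\alpha$, the only
$L^\alpha$-fixed vectors are the multiples of $\xi$. An intertwining operator of
this span preserves $\C\xi$, and hence is scalar. Thus the span is irreducible,
with spherical function $\Phi$. The isomorphism $G_{\min}\to G^\alpha$ comes from
the shift $I\to I\minus\alpha$. It conjugates each element by a permutation, and
so preserves $\Phi$. Finally, cyclic representations with the same function
$\la\rho(z)\xi,\xi\ra$ are equivalent. \qed

\section{Discussion}

\punct{Sources of the argument.}
The elements $\Theta^\beta_m$, the idea of pushing supports apart, and the
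reason for (\ref{eq:center}) come from \cite{OlshGB}, \cite{Ner},
\cite{Ner-symm}. Separated representatives are a coordinate-free form of the two
factors in the product of operator colligations \cite[1.8]{Ner}. Passing from
commutativity to sphericity is Gelfand's classical argument. The inductive limit
and the isometry $J$ used for the statements of \ref{ss:further} are those of
\cite{Ner}, but here $J$ is obtained without extending $\rho$ to contractions.

The identity of Lemma \ref{l:proj} is not new as a statement. For admissible
representations it follows from the extension of $\rho$ to the semigroup of
contractions \cite{Olsh-fin}. For oligomorphic groups, Jahel and Tsankov
\cite[Proposition 3.2]{JT} derive its analog from the classification of
representations; in \cite{BJJ} it is called {\it dissociation}. The use of
decreasing projectors is the reverse martingale argument familiar from proofs of
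de Finetti's theorem, see \cite{Kal}. We claim no novelty for this device, and
it may overlap with the argument of \cite{Book}, which we have described only as
it is reported in \cite{Ner}.

The simplification consists in Lemma \ref{l:swap} and rule (\ref{eq:rule}).
They serve for both the algebraic and the Hilbert space halves of the theorem,
for all pairs at once.

\punct{The weak limit.}
The convergence from which the earlier proof starts is now a corollary. Part c)
with $g=h=1$ and $\alpha=\gamma=n\supset\beta$ gives
$$
P^n\rho(\Theta^\beta_m)P^n=P^\beta\qquad\text{for all $m\supset n$.}
$$
So $\rho(\Theta^\beta_m)\to P^\beta$ weakly whenever $\rho$ is admissible.

\punct{On the formulations.}
In \ref{ss:further} we have made explicit two hypotheses: compatibility with
the involution in the approximation property, and irreducibility in
self-similarity. Both appear in the proofs in \cite{Ner}. If one prefers
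continuous representations, (\ref{eq:recover}) shows that $\rho$ is continuous
exactly when all the functions $g\mapsto R([g]_{\beta\alpha})$ are weakly
continuous.

Our characters take values in the multiplicative semigroup $\C$, whereas
\cite{Ner} writes $\C^\times$. Zeros do occur. For the diagonal $\U(\infty)$ in
$\U(\infty)\times\U(\infty)$, the function
$\det\bigl((1+g_1g_2^{-1})/2\bigr)$ is spherical; it comes from one of the
extreme characters of $\U(\infty)$ listed in \cite{VK}.

\punct{Symmetric groups.}
The proofs in \ref{ss:lemmas}--\ref{ss:spher} use only the properties of the
subgroups $L(A)$, $G_0(A)$, $G(A)$ stated in \ref{ss:supports}, and the fact that
each element involves finitely many labels. They therefore apply equally to the
pairs of \cite{Ner-symm} in which $G$ and $L$ are products of infinite symmetric
groups.

\begin{thebibliography}{99}

\bibitem{BJJ}
Barritault, R., Jahel, C., Joseph, M.
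{\it Unitary representations of the isometry groups of Urysohn spaces.}
{\tt arXiv:2410.01725}.

\bibitem{GP}
Gonzalez Pagotto, P.
{\it A product on double cosets of $B_\infty$.}
{\tt arXiv:1804.09603}.

\bibitem{Ism}
Ismagilov, R. S.
{\it Elementary spherical functions on the group $\mathrm{SL}(2,P)$ over a field
$P$, which is not locally compact, with respect to the subgroup of matrices with
integral elements.} Math. USSR-Izvestiya 1 (1967), no. 2, 349--380.

\bibitem{JT}
Jahel, C., Tsankov, T.
{\it Invariant measures on products and on the space of linear orders.}
{\tt arXiv:2007.00281}.

\bibitem{Kal}
Kallenberg, O.
{\it Probabilistic symmetries and invariance principles.}
Springer, New York, 2005.

\bibitem{Book}
Neretin, Yu. A.
{\it Categories of symmetries and infinite-dimensional groups.}
Oxford University Press, New York, 1996.

\bibitem{Ner}
Neretin, Yu. A.
{\it Sphericity and multiplication of double cosets for infinite-dimensional
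classical groups.} {\tt arXiv:1101.4759}.

\bibitem{Ner-symm}
Neretin, Yu. A.
{\it Infinite symmetric group and combinatorial descriptions of semigroups of
double cosets.} {\tt arXiv:1106.1161}.

\bibitem{Ner-conc}
Neretin, Yu. A.
{\it On concentration of convolutions of double cosets at infinite-dimensional
limit.} {\tt arXiv:1211.6149}.

\bibitem{Ner-Ur}
Neretin, Yu. A.
{\it Groups of isometries of ultrametric Urysohn spaces and their unitary
representations.} {\tt arXiv:2212.02607}.

\bibitem{Ness}
Nessonov, N. I.
{\it Factor-representation of the group $\GL(\infty)$ and admissible
representations of $\GL(\infty)^X$. I, II.} (Russian)
Mat. Fiz. Anal. Geom. (2003), 167--187, 524--556.

\bibitem{Olsh-fin}
Olshanski, G. I.
{\it Infinite-dimensional classical groups of finite $R$-rank: description of
representations and asymptotic theory.}
Funct. Anal. Appl. 18 (1984), no. 1, 22--34.

\bibitem{OlshGB}
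Olshanski, G. I.
{\it Unitary representations of infinite dimensional pairs $(G,K)$ and the
formalism of R. Howe.} In {\it Representation of Lie groups and related topics,}
Adv. Stud. Contemp. Math. 7 (1990), 269--463.

\bibitem{VK}
Vershik, A. M., Kerov, S. V.
{\it Characters and factor-representations of the infinite unitary group.}
Soviet Math. Dokl. 26, 570--574.

\end{thebibliography}

\end{document}
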